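\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\bd{\mathbf{d}}
\def\Gb{\overline{\Gamma}}
\def\eps{\epsilon}
\DeclareMathOperator{\ar}{ar}

\title{Small Solutions of Simultaneous Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta_r(s)$ be the least $\theta$ such that any $r$ integral quadratic forms in $s$ variables have a common nonzero zero of size $O(m^{\theta+\eps})$ modulo every $m$. We show that $\frac12+\frac{r-1}{s}\leq \theta_r(s)\leq \frac12+\frac rs$ for all $s\geq 2r$, and that $\theta_r(s)=\frac12+\frac{r-1}{s}+O_r(s^{-4/3})$. For systems of arbitrary degrees, not all odd and with sum at least $3$, we show that the corresponding exponent exceeds $1/2$ by a quantity of exact order $1/s$. This determines the rate of convergence in a 1985 theorem of Schmidt. No nonsingularity is assumed, and the modulus is arbitrary.
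\end{abstract}

\section{Introduction}

Since the work of Schinzel, Schlickewei and Schmidt in 1980, a series of papers has asked how small a nonzero solution of a system of homogeneous congruences
\begin{equation}\label{system} F_1(x)\equiv\cdots\equiv F_r(x)\equiv 0 \pmod m \end{equation}
can be guaranteed to be. The answer is measured by the following exponent.

\begin{definition} For $\bd=(d_1,\dots,d_r)\in\N^r$ and $s\in\N$, let $\theta(\bd,s)$ be the infimum of the numbers $\theta$ for which there is a constant $C$ with the following property. For all $m\in\N$ and all forms $F_i\in\Z[x_1,\dots,x_s]$ of degrees $d_i$, the system (\ref{system}) has a solution $x\in\Z^s$ with $0<|x|\leq Cm^{\theta}$. If every $d_i$ equals $2$, we write $\theta_r(s)$.
\end{definition}

\noindent The form $x_1^2+\cdots+x_s^2$ shows that $\theta_r(s)\geq 1/2$, and it is known that $\theta_r(s)\to 1/2$ as $s\to\infty$. The simplest of our results to state identifies the next term.

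\begin{theorem}\label{intro} For every $r\in\N$ we have $\displaystyle\lim_{s\to\infty}s\left(\theta_r(s)-\tfrac12\right)=r-1$.
\end{theorem}

\noindent This follows from Theorems \ref{sharp} and \ref{lower}. Throughout, $|x|$ is the Euclidean length, $e(t)=e^{2\pi it}$, $\omega(m)$ is the number of prime factors of $m$, and $\eps>0$ is arbitrarily small. The constants implied by $\ll$, $\asymp$ and $O$ may depend on $s$, the degrees and other fixed parameters, but never on $m$ or the coefficients of the forms. The constant in $O_r$ depends on $r$ alone.

\subsection{Background}
Schinzel, Schlickewei and Schmidt \cite{SSS} proved that $\theta_1(s)\leq \frac12+\frac1{2s}$ for odd $s$. For one quadratic form in $s\geq4$ variables and a prime modulus $p$, Heath-Brown \cite{HB85} found a solution of size $O(p^{1/2}\log p)$, and Cochrane \cite{Co91} removed the logarithm. For general moduli, Heath-Brown \cite{HB91} obtained $\theta_1(s)=\frac12+O(s^{-2})$, with an absolute constant, and he has conjectured that $\theta_1(s)=1/2$ for $s\geq 4$. See \cite[Chapter 9]{BaBook} and \cite{HB16} for accounts of this case.

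Much less is known about systems. Baker \cite{Ba80} studied quadratic and quartic congruences in many variables, and Schmidt \cite{Sc85} proved in full generality that
\begin{equation}\label{schmidt} \limsup_{s\to\infty}\theta(\bd,s)\leq 1/2. \end{equation}
Schmidt \cite{Sc86} also treated prime moduli separately, and Cochrane \cite{Co87} extended the method of \cite{SSS} to systems and to number fields. To our knowledge, the true rate of convergence in (\ref{schmidt}) has not been determined for arbitrary moduli, even for systems of quadratic forms. That is the problem we address.

\subsection{Motivation}
The method of \cite{SSS} finds, modulo each prime, a subspace of dimension about $s/2$ on which the form vanishes, and then applies Minkowski's theorem. A general system of $r$ quadratic forms vanishes on no subspace of dimension greater than $2s/(r+2)$, so this cannot approach the exponent $1/2$ when $r\geq3$. A direct count by exponential sums meets a different obstacle. A linear combination of the forms may have small rank modulo some prime factors of $m$, or may be close to a real form with small coefficients, and then the expected asymptotic formula can fail.

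We therefore count solutions in a sublattice of $\Z^s$, possibly of lower rank. It is chosen to maximize a quantity that weighs its determinant against the number of congruences that remain to be solved on it. The main estimate, Theorem \ref{est}(\ref{minor}), says that a large exponential sum would produce a better sublattice. The saving that results is just enough to pay for the number of frequencies.

This choice is related to the stability theory of lattices \cite{Gr}, and to the minimized $p$-adic systems for which Heath-Brown \cite{HB10} counted the forms of small rank. Our use of a symplectic lattice to bound a quadratic exponential sum goes back to Davenport \cite{Da}; see also \cite{BGHM}. Other borrowed ideas are credited where they occur.

\section{Main results}

\subsection{The quadratic case}
Our first result holds for any number of variables and any convex body.

\begin{theorem}\label{body} For $r,s\in\N$ and $\eps>0$ there is a constant $C=C(r,s,\eps)$ with the following property. Suppose $Q_1,\dots,Q_r\in\Z[x_1,\dots,x_s]$ are quadratic forms and $m\in\N$. Then every convex body in $\R^s$ that is symmetric about $0$ and has volume at least $Cm^{s/2+r+\eps}$ contains a nonzero integer solution of
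\begin{equation}\label{quad} Q_1(x)\equiv\cdots\equiv Q_r(x)\equiv0\pmod m. \end{equation}
In particular, $\theta_r(s)\leq\frac12+\frac rs$.
\end{theorem}

When $s$ is large, one of the congruences turns out to be almost free.

\begin{theorem}\label{sharp} For $r,s\in\N$ we have $\theta_r(s)\leq\frac12+\frac{r-1}{s}+O_r(s^{-4/3})$.
\end{theorem}

\subsection{The general case}

\begin{theorem}\label{lower} Suppose some $d_i$ is even, and let $D=d_1+\cdots+d_r$. If $s\geq D$, then
$$\theta(\bd,s)\geq\max\left\{\frac Ds,\ \frac12+\frac{D-2}{2s}\right\}.$$
\end{theorem}

\begin{theorem}\label{general} For every $\bd$ there is a constant $C(\bd)$ such that $\theta(\bd,s)\leq\frac12+\frac{C(\bd)}{s}$ for all $s$.
\end{theorem}

\noindent In view of \cite{Sc85,Sc86}, we claim no novelty for the prime modulus case of Theorem \ref{general}, or for the bare fact that the exponent can exceed $1/2$.

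\subsection{Summary of results}
\begin{itemize}
\item \textbf{Quadratic systems:} The exponent $\theta_r(s)$ is determined to within $1/s$ for all $s\geq 2r$, and to within $O_r(s^{-4/3})$ as $s\to\infty$. The interest lies in $r\geq2$, since \cite{HB91} is stronger for $r=1$.
\item \textbf{Other degrees:} If some $d_i$ is even and $D\geq3$, then $\theta(\bd,s)-\frac12$ has exact order $1/s$. The constant $C(\bd)$ comes from a compactness argument and is not explicit.
\item \textbf{What remains:} We do not determine the exponent exactly for a fixed $s>D$. It is natural to guess that Theorem \ref{lower} is sharp for quadratic systems, which would include Heath-Brown's conjecture.
\end{itemize}

\section{Preliminaries}

\subsection{Reduction of the modulus}\label{reduce}
Suppose all degrees are at least $2$, and fix $p_0\geq2$. Write $m=m'uv^2$, where $m'u$ is squarefree and $u$ is the product of its prime factors up to $p_0$. If $y$ is a solution modulo $m'$, then $uvy$ is a solution modulo $m$. Here $u\ll1$ and $v\leq(m/m')^{1/2}$. Bounded moduli are handled by the lattice $m\Z^s$. In proving our upper bounds for such systems we may therefore assume, and we do, that \emph{$m$ is squarefree, is sufficiently large, and has no prime factor up to $p_0$}.

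\subsection{Geometry of numbers}
A lattice $\Lambda$ is a discrete subgroup of a Euclidean space, of any rank $n\geq0$. Its determinant and its dual $\Lambda^*$ are taken in its real span, with $\det\{0\}=1$. Its successive minima are $\lambda_1\leq\cdots\leq\lambda_n$. A subspace is \emph{rational} if it is spanned by lattice vectors.

We use the following standard facts, in which the constants depend only on $n$ (see \cite{Ca}). We have $\lambda_1\cdots\lambda_n\asymp\det\Lambda$ and $\lambda_1(\Lambda)\lambda_n(\Lambda^*)\asymp1$, and $\Lambda$ has a basis with $|b_i|\ll\lambda_i$. For $t>0$,
\begin{equation}\label{count} \#\{v\in\Lambda:|v|\leq t\}\asymp\prod_{i}\max\left\{1,\frac t{\lambda_i}\right\}\asymp\max_{W\text{ rational}}\frac{t^{\dim W}}{\det(\Lambda\cap W)}. \end{equation}
Up to a constant, the maximum is attained by the span of the vectors of length at most $t$. Finally, for rational $W$,
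\begin{equation}\label{dual} \det(\Lambda^*\cap W^{\perp})=\det(\Lambda\cap W)/\det\Lambda. \end{equation}

\subsection{Lattices attached to a quadratic system}\label{defs}
Fix the system (\ref{quad}), an inner product on $\R^s$ for which $\det\Z^s=1$, a number $T\geq1$, and a small constant $\kappa>0$. Our estimates are uniform in the inner product and in $T$.

\begin{definition} For a subgroup $\Gamma\subseteq\Z^s$, let $\Gb=\Z^s\cap\R\Gamma$. We call $\Gamma$ an \emph{$m$-lattice} if $m\Gb\subseteq\Gamma$. In that case we put $\Delta(\Gamma)=\det\Gb$ and $I(\Gamma)=[\Gb:\Gamma]$. We let $G(\Gamma)$ be the group of maps $A:\Gamma\to\Q/\Z$ of the form
$$A(x)=\frac{a_1Q_1(x)+\cdots+a_rQ_r(x)}{m},\qquad a_i\in\Z.$$
If $\Gamma$ has rank $n$, its \emph{potential} is
$$\Psi(\Gamma)=\frac{T^n}{\Delta(\Gamma)^2\,I(\Gamma)\,|G(\Gamma)|^{2+2\kappa}}.$$
\end{definition}

We have $\det\Gamma=\Delta(\Gamma)I(\Gamma)$, $|G(\Gamma)|\leq m^r$ and $\Psi(\{0\})=1$. Only finitely many $m$-lattices have potential above a given positive number. If $W\subseteq\R\Gamma$ is rational of codimension $k$, then $\Gamma\cap W$ is an $m$-lattice, and
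\begin{equation}\label{index} I(\Gamma)\leq m^kI(\Gamma\cap W),\qquad |G(\Gamma\cap W)|\leq|G(\Gamma)|. \end{equation}
Indeed, $I(\Gamma)/I(\Gamma\cap W)$ is the order of $\Gb/(\Gamma+\Gb\cap W)$, which has $k$ generators and is killed by $m$.

For $A\in G=G(\Gamma)$, let $q(A)$ be the order of $A$, and let $A(x,y)=A(x+y)-A(x)-A(y)$. This bilinear form determines $A$, because $m$ is odd. We define
$$\Gamma_A=\{h\in\Gamma:A(h,x)=0\text{ for all }x\in\Gamma\},\qquad J(A)=|G(\Gamma)|/|G(\Gamma_A)|.$$
Since $m\Gb\subseteq\Gamma_A$, the radical $\Gamma_A$ is an $m$-lattice of the same rank as $\Gamma$. The number $J(A)$ counts the elements of $G$ that vanish on it.

We have $G=\bigoplus_{p\mid m}G_p$, where $G_p$ may be regarded as a space of symmetric bilinear forms on $\Gamma/p\Gamma$, of dimension at most $r$. For $A_p\in G_p$, let $\rho(A_p)$ be its rank, and let $j(A_p)$ be the dimension of the space of forms in $G_p$ that vanish on $\ker A_p\times\ker A_p$. Then $j(0)=0$, and $j(A_p)\geq1$ otherwise. If $A=\sum_pA_p$, the Chinese Remainder Theorem gives
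\begin{equation}\label{local} [\Gamma:\Gamma_A]=\prod_{p\mid m}p^{\rho(A_p)},\qquad J(A)=\prod_{p\mid m}p^{j(A_p)}\geq q(A). \end{equation}
The next lemma shows that $J(A)$ is the saving we need.

\begin{lemma}\label{tangent} We have $\sum_{A_p\in G_p}p^{-j(A_p)}\ll1$, and hence $\sum_{A\in G}J(A)^{-1}\ll m^{\eps}$.
\end{lemma}

\begin{proof} Fix $\rho$ and $j$. Let $Z\subseteq G_p\otimes\overline{\F}_p$ be the variety defined by the minors of order $\rho+1$. Suppose $\rho(A_p)=\rho$ and $j(A_p)=j$. Choose a basis in which $A_p$ is block diagonal, with an invertible $\rho\times\rho$ block $M$ and a zero block.

Let $A'\in G_p\otimes\overline{\F}_p$ and $a,b>\rho$. The minor of $A_p+tA'$ obtained by bordering the first block with row $a$ and column $b$ is $t(\det M)A'_{ab}$ modulo $t^2$. So every tangent vector to $Z$ at $A_p$ vanishes on $\ker A_p\times\ker A_p$, and $A_p$ lies on a component of $Z$ of dimension at most $j$.

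By B\'ezout's theorem, the degrees of the components of $Z$ have bounded sum. Those of dimension at most $j$ therefore contain $O(p^j)$ points over $\F_p$. Summing over $\rho$ and $j$ proves the first claim. The second follows from (\ref{local}) and the bound $C^{\omega(m)}\ll m^\eps$.
\end{proof}

\subsection{Summary of exponential sum estimates}
Let $B=(Tm)^{1/2}m^{\kappa}$ and $w(x)=\exp(-\pi|x|^2/B^2)$. For an $m$-lattice $\Gamma$ of rank $n\geq1$ and $A\in G(\Gamma)$, put
$$S(A)=\frac{\det\Gamma}{B^n}\sum_{x\in\Gamma}w(x)e(A(x)).$$
We call $(h,y)\in\Gamma\times\R\Gamma$ an \emph{$A$-pair} if $y\cdot x\equiv A(h,x)\pmod 1$ for all $x\in\Gamma$. Taking $x\in m\Gb$ shows that every $A$-pair satisfies
\begin{equation}\label{integral} my\in\Gb^{\,*}\subseteq\Gamma^*. \end{equation}
The vectors $(h/B,By)$, as $(h,y)$ runs over the $A$-pairs, form a lattice $\cL_A$ of rank $2n$. We let
$$\delta(A)=\frac{\det\Gamma}{B^n}\,\#\{v\in\cL_A:|v|\leq1\}.$$
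The following estimates are proved in Section \ref{expsums}.

\begin{theorem}\label{est} If $p_0$ is large enough in terms of $r$ and $s$, then the following hold.
\begin{enumerate}[(i)]
\item\label{weyl} \textnormal{\textbf{Weyl estimate:}} $|S(A)|^2\ll\delta(A)$ and $\lambda_{n+1}(\cL_A)>1/2$.
\item\label{minor} \textnormal{\textbf{Minor arc estimate:}} There are $m$-lattices $\Gamma'$ and $\Gamma''$, each containing every $h\in\Gamma_A$ with $|h|\leq B/2$, such that
$$\delta(A)\ll J(A)^{-2-2\kappa}\,\frac{\sqrt{\Psi(\Gamma')\Psi(\Gamma'')}}{\Psi(\Gamma)}.$$
\item\label{major} \textnormal{\textbf{Major arc estimate:}} If no $m$-lattice of rank at least $n-1$ has larger potential than $\Gamma$, then $\lambda_1(\Gamma^*)\geq m^\kappa/B$ and
$$\sum_{q(A)\leq m^{\kappa/2}}S(A)\geq2^{-\omega(m)-1}.$$
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{body}}

We derive the theorem from the following proposition.

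\begin{proposition}\label{potential} If some nonzero $m$-lattice has potential at least $1$, then (\ref{quad}) has a solution with $0<|x|\leq Bm^\kappa$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{body}] By John's theorem we may assume that the body is an ellipsoid. Choose the inner product so that it is a ball and $\det\Z^s=1$. With $T=m^{(2+2\kappa)r/s}$ we have $\Psi(\Z^s)\geq1$. Proposition \ref{potential} then gives a nonzero solution of length at most $m^{1/2+(1+\kappa)r/s+2\kappa}$, and we take $\kappa=\eps/(r+2s)$.
\end{proof}

The counting step will be needed twice, so we isolate it.

\begin{lemma}\label{criterion} Suppose that $\Gamma$ has rank $n\geq1$, satisfies the hypothesis of Theorem \ref{est}(\ref{major}), and has $\Psi(\Gamma)m^n\geq I(\Gamma)$. Suppose also that
\begin{equation}\label{minorsum} \sum_{q(A)>m^{\kappa/2}}|S(A)|\ll m^{-c} \end{equation}
for a fixed $c>0$. Then (\ref{quad}) has a solution with $0<|x|\leq Bm^\kappa$.
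\end{lemma}

\begin{proof} Let $M=B^n/(|G|\det\Gamma)$. The definitions give $M^2\geq m^{2\kappa n}\Psi(\Gamma)m^n/I(\Gamma)$, so $M\geq m^\kappa$. By orthogonality, the sum of $w(x)$ over the solutions $x\in\Gamma$ is
$$M\sum_{A\in G}S(A)\geq2^{-\omega(m)-2}M.$$
The term $x=0$ contributes $1$. By Poisson summation and the bound $\lambda_1(\Gamma^*)\geq1/B$, the terms with $|x|>Bm^\kappa$ contribute at most
$$e^{-\pi m^{2\kappa}/2}\sum_{x\in\Gamma}w(x)^{1/2}\ll e^{-\pi m^{2\kappa}/2}m^rM.$$
Both contributions are negligible, so there is another term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{potential}] Since $\Psi(\{0\})=1$, the maximum of $\Psi$ over all $m$-lattices is attained at some $\Gamma$ of rank $n\geq1$. We have $\Psi(\Gamma)m^n\geq m^n\geq I(\Gamma)$. Parts (\ref{weyl}) and (\ref{minor}) of Theorem \ref{est} give $|S(A)|\ll J(A)^{-1-\kappa}$. By (\ref{local}) and Lemma \ref{tangent}, the sum in (\ref{minorsum}) is $O(m^{-\kappa^2/2+\eps})$, so Lemma \ref{criterion} applies.
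\end{proof}

\section{Proof of Theorem \ref{sharp}}

In this section we use the standard inner product, so that $\Delta(\Gamma)\geq1$ for all $\Gamma$. Let $0<\eta\leq1/2$, and suppose that
$$R=\lceil10^4r\eta^{-2}\rceil,\qquad s\geq8rR/\eta,\qquad 0<\kappa\leq\eta/(2r),\qquad T=m^{(2r-2+2\eta)/s}.$$
We will find a nonzero solution with $|x|\ll Bm^\kappa$. Letting $\kappa\to0$ then gives $\theta_r(s)\leq\frac12+\frac{r-1+\eta}{s}$. For large $s$ we can take $\eta=O_r(s^{-1/3})$, and for bounded $s$ the theorem is trivial.

\subsection{Choice of the lattice}
Our choices give $\Psi(\Z^s)\geq m^{-2+\eta}$ and $T\leq m^{2r/s}\leq m^{\eta/(4R)}$. Let $\Gamma$ have maximal potential among the $m$-lattices of rank at least $R$, and let $n$ be its rank. By Proposition \ref{potential} we may assume that all potentials are at most $1$. Hence
\begin{equation}\label{nearmax} \Psi(\Gamma)\geq m^{-2+\eta},\qquad\Psi(\Gamma')\leq m^{2-\eta}\Psi(\Gamma)\quad\text{for every $m$-lattice }\Gamma'. \end{equation}

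Suppose first that $n\leq2R$. Then $\Delta(\Gamma)^2I(\Gamma)|G|^2\leq T^nm^{2-\eta}\leq m^{2-\eta/2}$, so $\det\Gamma\leq m^2$ and $|G|\leq m^{1-\eta/4}$. Let $m'\leq|G|$ be the product of the primes with $G_p\neq0$. All the $Q_i$ vanish on $\Gamma$ modulo $m/m'$. Theorem \ref{body}, applied to $\Gamma\cong\Z^n$ with modulus $m'$ and $\eps=1$, gives a nonzero solution with
$$|x|\ll(\det\Gamma)^{1/n}(m')^{1/2+(r+1)/n}\leq m^{1/2-\eta/8+(r+3)/R}\leq m^{1/2}.$$

From now on we assume that $n>2R$. Then $\Gamma$ satisfies the hypothesis of Theorem \ref{est}(\ref{major}). Also $I(\Gamma)\leq T^nm^2\leq m^{2r+2}$, so $\Psi(\Gamma)m^n\geq I(\Gamma)$. By Lemma \ref{criterion}, it remains to prove (\ref{minorsum}).

\subsection{Shallow and deep frequencies}
We call $A\in G$ \emph{shallow} if the vectors of $\Gamma_A$ of length at most $B/2$ span a space of dimension at least $R$, and \emph{deep} otherwise. We call $A$ \emph{large} if $\delta(A)\geq m^{-2r-2}$. Put $Y=m^{\eta/20}$.

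For a deep frequency, our pointwise estimate loses almost a factor of $m$. The next lemma recovers this factor on average. The idea of playing two large values against each other is familiar from work on quadratic equations, such as \cite{RM}.

\begin{lemma}\label{deep} If $A$ is deep and large, then $q(A)\gg m/Y^2$, and only $O(Y^4)$ multiples of $A$ are large.
\end{lemma}

\begin{proof}[Proof of (\ref{minorsum})] If $A$ is shallow, the lattices $\Gamma'$ and $\Gamma''$ in Theorem \ref{est}(\ref{minor}) have rank at least $R$. So $|S(A)|\ll J(A)^{-1-\kappa}$, and these frequencies contribute $O(m^{-\kappa^2/2+\eps})$ as before. The frequencies that are not large contribute $O(|G|m^{-r-1})=O(m^{-1})$.

Partition the deep frequencies according to the cyclic subgroup they generate. The lattice $\Gamma_A$ depends only on this subgroup. So the class of $A$ has $\phi(q(A))\gg q(A)m^{-\eps}$ elements, and $J$ is constant on it. By Lemma \ref{deep}, the proportion of large elements in each class is $O(Y^6m^{-1+\eps})$. By (\ref{nearmax}) and Theorem \ref{est}, each of them has $|S(A)|\ll J(A)^{-1}m^{1-\eta/2}$. Their total contribution is therefore
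$$\ll Y^6m^{-\eta/2+\eps}\sum_{A\in G}J(A)^{-1}\ll m^{-\eta/5+2\eps}.\qedhere$$
\end{proof}

\subsection{Proof of Lemma \ref{deep}}
Let $P=Y^n/\det\Gamma$, and let $W\subseteq\R\Gamma$ be rational of codimension $k$. By (\ref{index}) and (\ref{nearmax}),
$$\left(\frac{\det\Gamma}{\det(\Gamma\cap W)}\right)^2\leq m^2T^k\frac{I(\Gamma)}{I(\Gamma\cap W)}\leq m^{2r+4}Y^k.$$
Applying this to all rational subspaces of $W$ and using (\ref{count}), we obtain
\begin{equation}\label{sub} \#\{h\in\Gamma\cap W:|h|\leq4Y\}\ll Pm^{r+2}Y^{-k/2}. \end{equation}
Let $W_1$ be the span of the vectors of $\Gamma$ of length at most $Y$, and let $k_1$ be its codimension. There are $\gg P$ such vectors, so (\ref{sub}) gives $k_1\leq40(r+3)/\eta$.

Suppose that $A$ and $\ell A$ are both large, where $\ell\in\Z$. Since $\lambda_{n+1}(\cL_A)>1/2$, it follows from (\ref{count}) that $\cL_A$ has $\gg\delta(A)P$ vectors of length at most $Y/B$. These give $A$-pairs with $|h|\leq Y$ and $|y|\leq Y/B^2$. In such a pair $h$ determines $y$, because $\lambda_1(\Gamma^*)\geq1/B$. So the set $E$ of these $h$ has size $\gg Pm^{-2r-2}$, and so does the corresponding set $E'$ for $\ell A$.

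By (\ref{sub}) with $k=0$, we have $|E+E'|\ll Pm^{r+2}$. Some vector therefore has $\gg Pm^{-5r-6}$ representations in $E+E'$. Subtracting one representation from all of them gives a set
$$H\subseteq(E-E)\cap(E'-E'),\qquad|H|\gg Pm^{-5r-6}.$$
For each $h\in H$ there are an $A$-pair $(h,y)$ and an $\ell A$-pair $(h,y')$ with $|y|,|y'|\leq2Y/B^2\leq2Y/m$.

We claim that $y$ is not orthogonal to $W_1$ for some $h\in H$. Otherwise, by (\ref{integral}), each $my$ is a vector of length at most $2Y$ in $\Gamma^*\cap W_1^\perp$. This lattice has rank $k_1$ and no nonzero vector shorter than $1/B$, so there are $\ll(YB)^{k_1}\leq m^{k_1}$ possibilities for $y$. Two elements of $H$ with the same $y$ differ by an element of $\Gamma_A$. Hence $\Gamma_A$ contains $\gg Pm^{-5r-6-k_1}$ vectors of length at most $4Y\leq B/2$. As $A$ is deep and $n>2R$, they span a subspace of codimension greater than $R$. Now (\ref{sub}) gives $R\eta/40\leq6r+9+k_1$, contrary to the choice of $R$.

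Fix such an $h$, and a vector $b\in\Gamma$ with $|b|\leq Y$ and $y\cdot b\neq0$. Then $u=my\cdot b$ and $u'=my'\cdot b$ are integers, and
$$0<|u|\leq2Y^2,\qquad|u'|\leq2Y^2,\qquad u/m\equiv A(h,b)\pmod1,\qquad u'\equiv\ell u\pmod m.$$
In particular $m\mid q(A)u$, so the case $\ell=1$ gives $q(A)\geq m/(2Y^2)$. For fixed $u$, put $g=\gcd(u,m)$. There are at most $4Y^2/g+1$ possible values of $u'$, and each allows $g$ residues $\ell$ modulo $m$. Summing over $u$ gives $O(Y^4)$ residues in all. \qed

\section{Proof of Theorem \ref{lower}}

The main ingredient is an integral lattice with a prescribed discriminant group and no short vectors. We obtain it by the argument of Conway and Thompson \cite[Chapter II, \S9]{MH}.

\begin{lemma}\label{CT} Suppose $s\geq5$ and $0\leq t<s$, and let $p$ be an odd prime. There is a lattice $L$ of rank $s$ with $L\subseteq L^*$, $L^*/L\cong\F_p^t$ and $\lambda_1(L)\gg p^{t/(2s)}$.
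\end{lemma}

\begin{proof} Consider the genus of $f=x_1^2+\cdots+x_{s-t}^2+p(x_{s-t+1}^2+\cdots+x_s^2)$. Every lattice in it has the first two properties. By Siegel's theorem \cite{Si}, the weighted mean over the genus of the number of vectors with $|v|^2=k$ is
$$c_s\,k^{s/2-1}p^{-t/2}\prod_{\ell\text{ prime}}\alpha_\ell(k),\qquad\alpha_\ell(k)=\lim_{a\to\infty}\ell^{a(1-s)}\#\{x\bmod\ell^a:f(x)\equiv k\}.$$
For $\ell\neq p$, the standard bound for Gauss sums gives $\alpha_\ell(k)\leq1+2^{s/2}\sum_{a\geq1}\ell^{a(1-s/2)}$. For $p\nmid k$, Hensel's lemma gives $\alpha_p(k)\leq2$. So for $0<c<1$, the mean number of vectors with $0<|v|^2\leq cp^{t/s}$ is $O(c^{s/2})$. This is less than $1$ if $c$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}] Let $m=p$ be a large prime. Let $N_d$ be the norm form of $\F_{p^d}/\F_p$. It has degree $d$ in $d$ variables, and only the trivial zero over $\F_p$.

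A vector not divisible by $p$ is a zero of $D$ random linear forms over $\F_p$ with probability $p^{-D}$. So there are $D$ linear forms whose nonzero common zeros modulo $p$ all have $|x|\gg p^{D/s}$. Substituting them into $N_{d_1},\dots,N_{d_r}$ gives $\theta(\bd,s)\geq D/s$. This is the larger of the two bounds when $s\leq D+2$.

Now let $s\geq D+3$ and $t=D-2$, and take $L$ from Lemma \ref{CT}. The dual $L^*$ has a basis $b_1,\dots,b_s$ with $|b_i|\ll p^{-t/(2s)}$, which identifies $L^*/pL^*$ with $\F_p^s$. The subspace $L/pL^*$ is cut out by $t$ linear forms $\ell_1,\dots,\ell_t$. Since $pL^*\subseteq L$ and $L\cdot pL^*\subseteq p\Z$, the map $v\mapsto|v|^2\bmod p$ is a well-defined quadratic form on $L/pL^*$. Extend it to a quadratic form $Q$ on $\F_p^s$.

Say $d_1=2k$, and put
$$F_1=N_k\big(Q,\ N_2(\ell_1,\ell_2),\ \dots,\ N_2(\ell_{2k-3},\ell_{2k-2})\big).$$
Obtain $F_2,\dots,F_r$ by substituting the remaining $d_2+\cdots+d_r$ linear forms into $N_{d_2},\dots,N_{d_r}$, and lift all the forms to $\Z$. If $x\neq0$ solves (\ref{system}), then $Q$ and all the $\ell_i$ vanish at $x$ modulo $p$. So $v=\sum x_ib_i$ lies in $L$, and $p$ divides $|v|^2$. Therefore $p^{1/2}\leq|v|\ll|x|\,p^{-t/(2s)}$, as required.
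\end{proof}

\section{Dimension lowering and proof of Theorem \ref{general}}

Fix $d\geq2$ bounding all the degrees, take $p_0\geq d$, and let $\gamma=1/(100d)$. We will repeatedly replace forms of small rank by forms of lower degree, as in \cite{ScActa} and \cite{GT}. The difficulty is that $m$ can have many prime factors, which need different replacements.

\begin{definition} A \emph{local system of size $t$} on $\Z^n$ assigns to each $p\mid m$ a list $\cF_p$ of at most $t$ forms over $\F_p$, each with a specified degree between $2$ and $d$. Zero forms are allowed. A \emph{solution} is a vector $x\in\Z^n$ at which every member of every $\cF_p$ vanishes. The \emph{type} of $\cF_p$ is $(t_d,\dots,t_2)$, where $t_k$ is the number of members of degree $k$. Types are ordered lexicographically.
\end{definition}

\subsection{Main iteration lemma}

\begin{lemma}\label{iteration} For each $t$ there are $t'\geq t$ and $C$, depending only on $t$ and $d$, with the following property. For any local system of size $t$ on $\Z^n$ with $n\geq C$, one of the following holds.
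\begin{enumerate}[(a)]
\item There is a solution with $0<|x|\ll m^{1/2+C/n}$.
\item There are a local system of size $t'$ on $\Z^{\lceil n/2\rceil}$ and an injective linear map $\Z^{\lceil n/2\rceil}\to\Z^n$, with entries $O(m^{C/n})$, that takes solutions to solutions. In the new system no type is larger, and the primes whose type is smaller have product at least $m^\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}] A sublattice of $\Z^n$ of index $N$ has $\lambda_1\geq1$ and $\lambda_1\cdots\lambda_n\ll N$, so
\begin{equation}\label{half} \lambda_{\lceil n/2\rceil}\ll N^{2/n}. \end{equation}
We may therefore remove any linear congruences by passing to $\lceil s/2\rceil$ variables, at the cost of a factor $O(m^{2r/s})$. We then reduce the modulus as in Section \ref{reduce} and apply Lemma \ref{iteration} repeatedly. Put $u_0=r$ and $u_{i+1}=t'(u_i)$, so that the system has size $u_i$ after $i$ steps. It suffices to bound the number of steps in terms of $r$ and $d$. For large $s$ we then reach case (a) after a total loss of $O(m^{C(\bd)/s})$, and for bounded $s$ the theorem is trivial.

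We argue as in Tao's finitary dominated convergence theorem \cite{Ta}. Let $\Omega$ be the compact space of nonincreasing sequences of types $(\tau_i)_{i\geq0}$ with $\tau_i\in\{0,\dots,u_i\}^{d-1}$. The sets $E_i=\{\tau_{i+1}\neq\tau_i\}$ are open and closed. Given a run of $N$ steps, give each $p\mid m$ the weight $\log p/\log m$, and continue its sequence of types as a constant. This defines a probability measure $\mu_N$ on $\Omega$ with $\mu_N(E_i)\geq\gamma$ for $i<N$.

If $N$ could be arbitrarily large, a weak limit $\mu$ of such measures would have $\mu(E_i)\geq\gamma$ for all $i$. But the types are well ordered, so each point of $\Omega$ lies in only finitely many $E_i$. This contradicts the dominated convergence theorem.
\end{proof}

\subsection{Analytic rank}
For a polynomial $F$ of degree at most $k$, let $\Phi_F(h_1,\dots,h_k)$ be its $k$-fold difference, which is a symmetric multilinear form. If $F$ is a form of degree $k<p$ over $\F_p$, then $\Phi_F(x,\dots,x)=k!F(x)$. Its \emph{analytic rank} $\ar(F)$ is defined by letting $p^{-\ar(F)}$ be the probability that $\Phi_F(h_1,\dots,h_{k-1},\cdot)=0$ for uniformly random $h_i$.

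Mili\'cevi\'c \cite{Mi} proved that a $k$-linear form of analytic rank at most $R$, over any finite field, is a sum of at most $C_k(R^{D_k}+1)$ products of two multilinear forms in complementary nonempty sets of the variables. Restricting to the diagonal gives the following.

\begin{lemma}\label{strength} There is a function $f=f_d$ such that every form over $\F_p$ of degree $2\leq k\leq d<p$ and analytic rank at most $R$ can be written as $\sum_{i\leq f(R)}U_iV_i$. Here the $U_i$ and $V_i$ are forms of degrees between $1$ and $k-1$.
\end{lemma}

We also need two estimates, which are proved in Section \ref{higher}. We write $|\cdot|_\infty$ for the maximum norm and $\|\cdot\|$ for the corresponding distance to $\Z^n$, and we identify linear forms with vectors.

\begin{lemma}\label{weylk} Let $P$ be a real polynomial in $n$ variables of degree at most $k$, where $k\geq2$. Suppose that $g$ is a function on $\Z^n$ that is periodic modulo $q_0$, with $|g|\leq1$. If $B\geq2$ is an integer and $1\leq Z\leq B/q_0$, then
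$$\Big|B^{-n}\sum_{x\in[0,B)^n}g(x)e(P(x))\Big|^{2^{k-1}}\ll(\log B)^n\,\beta,$$
where $\beta$ is the proportion of tuples with $|h_i|_\infty<Z$ such that $\|q_0\Phi_P(h_1,\dots,h_{k-1},\cdot)\|<q_0Z^{k-1}B^{-k}$.
\end{lemma}

\begin{lemma}\label{boxes} Let $\Phi$ be an integral $k$-linear form, let $q\leq m$, and let $0<\alpha\leq1$. Suppose that the congruence $\Phi(h_1,\dots,h_{k-1},\cdot)\equiv0\pmod q$ holds for a proportion $\beta$ of the tuples modulo $q$. Then it holds for a proportion $O(\beta^{\alpha^{k-1}})$ of the tuples with $|h_i|_\infty<m^\alpha$.
\end{lemma}

\subsection{Proof of Lemma \ref{iteration}}
Let $K=(d+1)t+1$, let $R$ be large in terms of $t$ and $d$, and let $C$ be large in terms of $R$. Call $p$ \emph{regular} if, for each $k$, every nontrivial linear combination of the degree-$k$ members of $\cF_p$ has analytic rank greater than $R$. Let $m_0$ be the product of the irregular primes.

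Suppose first that $m_0\geq m^\gamma$. For each $p\mid m_0$, apply Lemma \ref{strength} to a combination of small rank. Delete a member of $\cF_p$ that occurs in this combination, and add those $U_i$ that have degree at least $2$. This lowers the type. The vanishing of the linear $U_i$, for all $p\mid m_0$, defines a lattice of index at most $m^{f(R)}$. Restricting all the forms to the span of the vectors supplied by (\ref{half}) gives (b).

Now suppose that $m_0<m^\gamma$. Let $g$ be the indicator function of the vectors that are zeros of $\cF_p$ for all $p\mid m_0$. By Warning's second theorem \cite{Wa}, forms of total degree at most $dt$ have at least $p^{n-dt}$ common zeros in $\F_p^n$. So the mean of $g$ is $\sigma\geq m^{-dt}$.

Put $Y=m^{(4K+4)/n}$ and $B=\lceil m^{1/2}Y\rceil$. Let $x$ be the sum of $\ell=2n+6K$ independent uniformly random integer points of $[0,B)^n$. If $q\leq m^{1/3}$, each nontrivial character modulo $q$ has expectation at most $(q/B)^\ell\leq m^{-\ell/6}$ in absolute value at $x$. Hence a bounded function of period $q$ has expectation within $O(m^{-K})$ of its mean.

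Let $a$ run over the choices of coefficients $a_F\in\F_p$, for $F\in\cF_p$ and $p$ regular. There are at most $m^t$ choices. Lifting everything to $\Z$, put
$$P_a=\sum_{p\text{ regular}}\frac1p\sum_{F\in\cF_p}a_FF,\qquad S_a=\E\,g(x)e(P_a(x)).$$
The probability that $x$ is a solution is the average of the $S_a$. Let $q_k$ be the product of the primes at which the largest degree with a nonzero coefficient $a_F$ is $k$, and let $q=q_2\cdots q_d$.

If $q\leq m^{1/4}$, then up to an error $O(m^{-K})$, $S_a$ is $\sigma$ times a product of complete exponential averages, one for each $p\mid q$. By Weyl differencing over $\F_p$, each average has absolute value at most $p^{-R/2^{d-1}}\leq p^{-t-2}$. The sum of these $S_a$, including $a=0$, is therefore at least
$$\sigma\Big(2-\prod_p(1+p^{-2})\Big)-O(m^{t-K})\geq\sigma/3.$$

If $q>m^{1/4}$, let $k$ be the largest index with $q_k\geq m^\gamma$, and put $q_0=m_0q_{k+1}\cdots q_d\leq m^{1/100}$. Then $g\,e(P_a)$ is the product of a function of period $q_0$ and $e(P)$, where $P$ has degree $k$. Moreover $\Phi=q_k\Phi_P$ is integral, and it has analytic rank greater than $R$ modulo each $p\mid q_k$. We fix all but one of the summands of $x$ and apply Lemma \ref{weylk}, noting that $q_0$ and $q_k$ are coprime.

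When $k\geq3$ we take $Z=m^{1/10}$. Then $q_0Z^{k-1}B^{-k}<1/m$, so the inequality in Lemma \ref{weylk} forces $\Phi(h_1,\dots,h_{k-1},\cdot)\equiv0\pmod{q_k}$. By Lemma \ref{boxes}, this has probability $O(m^{-\gamma R/10^d})$. Since $R$ is large, $S_a\ll m^{-K}$.

When $k=2$ we take $Z=Y$. Then $q_0ZB^{-2}\leq q_0/m\leq1/q_2$, so the inequality forces $\Phi(h,\cdot)\equiv0\pmod{q_2}$. Suppose this congruence has $\lceil n/2\rceil$ independent solutions with $|h|_\infty<Y$. For each $p\mid q_2$, a nontrivial combination of the quadratic members of $\cF_p$ vanishes on their span. After restricting to the span we can delete one of these members, which gives (b). Otherwise the congruence has $O(Y^{n/2})$ such solutions, and $|S_a|^2\ll(\log B)^nY^{-n/2}\ll m^{-2K}$.

Thus, unless (b) holds, the terms with $q>m^{1/4}$ contribute $O(m^{t-K})=O(\sigma/m)$. Then $x$ is a solution with probability at least $m^{-t}\sigma/4\geq m^{-K}$. The probability that $x=0$ is at most $B^{-n}<m^{-K}$, so (a) holds. \qed

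\section{Exponential sum estimates}\label{expsums}

In the first three subsections we prove Theorem \ref{est}. We write $V=\R\Gamma$, and abbreviate $\Delta(\Gamma)$, $I(\Gamma)$ and $G(\Gamma)$ to $\Delta$, $I$ and $G$. We attach primes to these symbols when they refer to $\Gamma'$ or $\Gamma''$.

\subsection{Weyl estimate}
We expand the square and use the identity
$$w(x+h)w(x)=\exp\left(-\frac{\pi|h|^2}{2B^2}\right)\exp\left(-\frac{2\pi|x+h/2|^2}{B^2}\right).$$
For fixed $h$, the phase $A(x+h)-A(x)$ is $A(h,x)$ plus a constant. Poisson summation in $x$ produces a sum over the $y$ for which $(h,y)$ is an $A$-pair. Hence, by (\ref{count}),
$$|S(A)|^2\leq\frac{\det\Gamma}{B^n}\sum_{v\in\cL_A}e^{-\pi|v|^2/2}\ll\delta(A).$$

Consider the symplectic form $[(a,b),(a',b')]=b\cdot a'-b'\cdot a$ on $V\times V$. It takes integer values on $\cL_A$, since $y\cdot h'\equiv A(h,h')\equiv y'\cdot h\pmod1$ for any two $A$-pairs. Also $|[v,v']|\leq|v||v'|$. So the span $U$ of the vectors of $\cL_A$ of length at most $1/2$ is isotropic. In particular $\dim U\leq n$, which completes the proof of (\ref{weyl}).

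\subsection{Minor arc estimate}
Let $\cS=\cL_A\cap U$. By (\ref{count}), we have $\delta(A)\ll\det\Gamma/(B^n\det\cS)$.

Let $\Xi$ be the group of $y$ such that $(h/B,By)\in\cS$ for some $h$. By (\ref{integral}), it is a sublattice of $m^{-1}\Gb^{\,*}$. Let $V'$ be its orthogonal complement in $V$, and define $V''$ by $U\cap(V\times\{0\})=V''\times\{0\}$. Both spaces are rational, and $V''\subseteq V'$ because $U$ is isotropic. Put
$$\Gamma'=\Gamma_A\cap V',\qquad\Gamma''=\Gamma_A\cap V'',$$
and let $n'$ and $n''$ be their ranks. A vector $(h/B,0)$ lies in $\cL_A$ exactly when $h\in\Gamma_A$. So both lattices contain every $h\in\Gamma_A$ with $|h|\leq B/2$.

Projection to the second factor maps $\cS$ onto $B\Xi$, has kernel $B^{-1}\Gamma''\times\{0\}$, and does not increase lengths. Also $m\Xi$ has finite index in $\Gb^{\,*}\cap(V')^\perp$, whose determinant is $\Delta'/\Delta$ by (\ref{dual}). Therefore
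$$\det\cS\geq\det(B^{-1}\Gamma'')\det(B\Xi)\geq\frac{\Delta''I''}{B^{n''}}\left(\frac Bm\right)^{n-n'}\frac{\Delta'}{\Delta}.$$
Since $B\geq(Tm)^{1/2}$ and $n'+n''\leq2n$, it follows that
\begin{align*}
\delta(A)&\ll B^{n'+n''-2n}m^{n-n'}\frac{\Delta^2I}{\Delta'\Delta''I''}\ \leq\ T^{(n'+n'')/2-n}\,m^{(n''-n')/2}\frac{\Delta^2I}{\Delta'\Delta''I''}\\
&=\frac{\sqrt{\Psi(\Gamma')\Psi(\Gamma'')}}{\Psi(\Gamma)}\left(\frac{|G'||G''|}{|G|^2}\right)^{1+\kappa}\left(\frac{I'}{m^{n'-n''}I''}\right)^{1/2}.
\end{align*}
By (\ref{index}), the last factor is at most $1$, and $|G'|,|G''|\leq|G(\Gamma_A)|=|G|/J(A)$. This proves (\ref{minor}).

\subsection{Major arc estimate}
Let $\xi$ be a shortest nonzero vector of $\Gamma^*$, and now put $\Gamma'=\Gamma\cap\xi^\perp$. From (\ref{dual}), (\ref{index}) and $\Psi(\Gamma')\leq\Psi(\Gamma)$ we get
$$|\xi|^{-2}=\frac{\Delta^2I}{(\Delta')^2I'}\cdot\frac I{I'}\leq Tm.$$
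This is the bound $\lambda_1(\Gamma^*)\geq m^\kappa/B$.

Let $g(A)$ be the mean of $e(A(x))$ over $\Gamma/m\Gamma$. If $q=q(A)\leq m^{\kappa/2}$, then $A$ is periodic modulo $q\Gamma$, and every nonzero vector of $q^{-1}\Gamma^*$ has length at least $m^{\kappa/2}/B$. Poisson summation therefore gives $S(A)=g(A)+O(m^{-r-1})$.

We have $g(A)=\prod_pg(A_p)$ and $|g(A_p)|=p^{-\rho(A_p)/2}$. By (\ref{local}) and our hypothesis,
$$p^{(2+2\kappa)j(A_p)-\rho(A_p)}=\Psi(\Gamma_{A_p})/\Psi(\Gamma)\leq1.$$
Since ranks are integers, $\rho(A_p)\geq2j(A_p)+1$ whenever $A_p\neq0$. Hence $|g(A)|\leq J(A)^{-1}q(A)^{-1/2}$, and Lemma \ref{tangent} gives
$$\sum_{q(A)\leq m^{\kappa/2}}S(A)=\prod_{p\mid m}\ \sum_{A_p\in G_p}g(A_p)+O(m^{-\kappa/4+\eps}).$$
The left side and each factor on the right are real, by the symmetry $A\mapsto-A$. By Lemma \ref{tangent} again, each factor is $1+O(p^{-1/2})$, which is at least $1/2$ when $p>p_0$. As $2^{\omega(m)}\ll m^\eps$, this proves (\ref{major}). \qed

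\subsection{Estimates for higher degrees}\label{higher}

\begin{proof}[Proof of Lemma \ref{weylk}] We split the sum into residue classes modulo $q_0$ and apply the Cauchy--Schwarz inequality. This removes $g$ and gives
$$\Big|\sum_xg(x)e(P(x))\Big|^2\leq q_0^n\sum_{|h_1|_\infty<B/q_0}\Big|\sum_xe\big(P(x+q_0h_1)-P(x)\big)\Big|,$$
where the inner sum is over a box with sides at most $B$. After $k-2$ further Weyl differencings, the left side of the lemma is bounded by a constant times the mean of
$$\prod_{j=1}^n\min\left\{1,\ \frac1{B\|q_0\Phi_P(h_1,\dots,h_{k-1},e_j)\|}\right\}$$
over $|h_1|_\infty<B/q_0$ and $|h_2|_\infty,\dots,|h_{k-1}|_\infty<B$. Here $e_1,\dots,e_n$ is the standard basis.

Divide $(\R/\Z)^n$ into half-open cubes of side $1/B$. Fix $h_2,\dots,h_{k-1}$, and take differences of vectors $h_1$ lying in a common orthant. This shows that $q_0\Phi_P(h_1,\dots,h_{k-1},\cdot)$ lies in any given cube at most $2^n$ times as often as it lies within $1/B$ of $0$. So the mean above is $O((\log B)^n)$ times the probability that $\|q_0\Phi_P(h_1,\dots,h_{k-1},\cdot)\|<1/B$.

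We now use Davenport's shrinking lemma \cite[Lemma 12.6]{Da}. For a real symmetric matrix $M$, and for $H\geq1$, $0<\tau<1$, $H\tau\leq1$ and $0<z\leq1$, it states that
$$\#\{|h|_\infty<H:\|Mh\|<\tau\}\ll z^{-n}\#\{|h|_\infty<zH:\|Mh\|<z\tau\}.$$
We apply it to $h_1$ with $z=Zq_0/B$, and then to each other $h_i$ with $z=Z/B$. The result follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{boxes}] Let $\beta_j$ be the probability of the congruence when $h_1,\dots,h_j$ are uniform modulo $q$ and the other variables are uniform in the box. Thus $\beta_{k-1}=\beta$, and we must bound $\beta_0$.

Fix all the variables except $h_j$. The solutions $h_j$ form a lattice containing $q\Z^n$, of index $N$ say, whose successive minima lie in $[1,m]$. A uniform residue modulo $q$ lies in this lattice with probability $1/N$. By (\ref{count}), a uniform point of the box does so with probability
$$\ll\prod_i\max\{m^{-\alpha},\lambda_i^{-1}\}\leq\prod_i\lambda_i^{-\alpha}\ll N^{-\alpha}.$$
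Averaging over the other variables and using Jensen's inequality, we get $\beta_{j-1}\ll\beta_j^\alpha$. The lemma follows by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba80} {\sc R. C. Baker}, {\em Small solutions of quadratic and quartic congruences}, Mathematika 27 (1980), 30--45.

\bibitem{BaBook} {\sc R. C. Baker}, {\em Diophantine inequalities}, Oxford University Press, 1986.

\bibitem{BGHM} {\sc P. Buterus, F. G\"otze, T. Hille, G. Margulis}, {\em Distribution of values of quadratic forms at integral points}, Invent. Math. 227 (2022), 857--961.

\bibitem{Ca} {\sc J. W. S. Cassels}, {\em An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{Co87} {\sc T. Cochrane}, {\em Small solutions of congruences over algebraic number fields}, Illinois J. Math. 31 (1987), 618--625.

\bibitem{Co91} {\sc T. Cochrane}, {\em Small zeros of quadratic forms modulo $p$, III}, J. Number Theory 37 (1991), 92--99.

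\bibitem{Da} {\sc H. Davenport}, {\em Analytic methods for Diophantine equations and Diophantine inequalities}, second edition, Cambridge University Press, 2005.

\bibitem{Gr} {\sc D. R. Grayson}, {\em Reduction theory using semistability}, Comment. Math. Helv. 59 (1984), 600--634.

\bibitem{GT} {\sc B. Green, T. Tao}, {\em The distribution of polynomials over finite fields, with applications to the Gowers norms}, Contrib. Discrete Math. 4 (2009), no. 2, 1--36.

\bibitem{HB85} {\sc D. R. Heath-Brown}, {\em Small solutions of quadratic congruences}, Glasgow Math. J. 27 (1985), 87--93.

\bibitem{HB91} {\sc D. R. Heath-Brown}, {\em Small solutions of quadratic congruences, II}, Mathematika 38 (1991), 264--284.

\bibitem{HB10} {\sc D. R. Heath-Brown}, {\em Zeros of systems of $p$-adic quadratic forms}, Compos. Math. 146 (2010), 271--287.

\bibitem{HB16} {\sc D. R. Heath-Brown}, {\em Small solutions of quadratic congruences, and character sums with binary quadratic forms}, Mathematika 62 (2016), 551--571.

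\bibitem{Mi} {\sc L. Mili\'cevi\'c}, {\em Polynomial bound for partition rank in terms of analytic rank}, Geom. Funct. Anal. 29 (2019), 1503--1530.

\bibitem{MH} {\sc J. Milnor, D. Husemoller}, {\em Symmetric bilinear forms}, Springer, 1973.

\bibitem{RM} {\sc S. L. Rydin Myerson}, {\em Quadratic forms and systems of forms in many variables}, Invent. Math. 213 (2018), 205--235.

\bibitem{SSS} {\sc A. Schinzel, H. P. Schlickewei, W. M. Schmidt}, {\em Small solutions of quadratic congruences and small fractional parts of quadratic forms}, Acta Arith. 37 (1980), 241--248.

\bibitem{Sc85} {\sc W. M. Schmidt}, {\em Small solutions of congruences in a large number of variables}, Canad. Math. Bull. 28 (1985), 295--305.

\bibitem{ScActa} {\sc W. M. Schmidt}, {\em The density of integer points on homogeneous varieties}, Acta Math. 154 (1985), 243--296.

\bibitem{Sc86} {\sc W. M. Schmidt}, {\em Small solutions of congruences with prime modulus}, in Diophantine analysis, London Math. Soc. Lecture Note Ser. 109, Cambridge University Press, 1986, 37--66.

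\bibitem{Si} {\sc C. L. Siegel}, {\em \"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. 36 (1935), 527--606.

\bibitem{Ta} {\sc T. Tao}, {\em Norm convergence of multiple ergodic averages for commuting transformations}, Ergodic Theory Dynam. Systems 28 (2008), 657--688.

\bibitem{Wa} {\sc E. Warning}, {\em Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg 11 (1935), 76--83.

\end{thebibliography}

\end{document}
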